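# Ciesielski–Taylor and Sparre Andersen identities for all positive self-similar Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidmar factorized the absorption time of a positive self-similar Markov process at its maximum, assuming that there are no positive jumps. The same assumption underlies Patie's formula for passage times and the Ciesielski–Taylor identity of Kyprianou and Patie. We remove it from all three. For every self-similar Markov process on $[0,\infty)$ that leaves $0$, the passage time above a level has the law of the total time spent below that level by an explicit companion process. For example, the exit time of the Cauchy process from the unit ball of $\mathbb R^d$ has the law of the total time the Cauchy process spends in the unit ball of $\mathbb R^{d+1}$. We also prove a Sparre Andersen theorem for the times before and after the maximum, and compute the Laplace transforms of passage times and of these two times from the spatial Wiener–Hopf factors.

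## 1. Introduction and results

Let $\xi$ be a Lévy process, killed at rate $k\ge0$, with lifetime $\zeta$ and laws $\mathbf P_x$ ($\mathbf P=\mathbf P_0$). Its *exponent* $\Psi$ and its Wiener–Hopf factorization are
$$\mathbf E[e^{s\xi_t};t<\zeta]=e^{-t\Psi(s)},\qquad \Psi(s)=\phi_+(-s)\,\phi_-(s),\qquad s\in i\mathbb R,$$
where $\phi_\pm$ are the Laplace exponents of the ascending and descending ladder heights. We assume only that $\Psi\not\equiv0$.

Fix $\alpha>0$ and put $I_t=\int_0^te^{\alpha\xi_v}dv$. Lamperti's transformation $Y_{I_t}=e^{\xi_t}$ gives the general positive self-similar Markov process (pssMp) of index $\alpha$, up to its hitting time $T_0=I_\zeta$ of zero [La]. We write $\mathbb P_y$ for its laws and $S_c=\inf\{t:Y_t>c\}$.

### Previous results

Suppose that $\xi$ has no positive jumps. Patie [Pa] found the Laplace transform of $S_c$ as a ratio of power series. Vidmar [V1] computed the two factors obtained by splitting $T_0$ at the time of the maximum, and asked whether the position just before absorption can be included. He treated two-sided exit, again for one-sided jumps, in [V2].

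Ciesielski and Taylor [CT] proved that the exit time of Brownian motion from the unit ball of $\mathbb R^d$ has the law of the total occupation time of the unit ball of $\mathbb R^{d+2}$. This was extended to Bessel processes by Getoor and Sharpe [GS] and to diffusions by Biane [Bi]. Yor [Yo] explained it by Ray–Knight theorems, and [B2, CPY] contain versions with one-sided jumps. The most general self-similar result is that of Kyprianou and Patie [KP], for processes with no positive jumps that leave $0$ continuously.

For two-sided jumps, the Mellin transform of $T_0$ itself is known (Patie and Savov [PS]), and Chaumont, Kyprianou, Pardo and Rivero [CKPR] constructed ladder processes and exit systems. To my knowledge, none of the three theorems below was known for general two-sided jumps, and no Ciesielski–Taylor identity was known for isotropic stable processes.

### The Ciesielski–Taylor identity

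We say that $Y$ *starts from zero* if it is extended to a conservative càdlàg strong Markov process on $[0,\infty)$, in a right-continuous filtration, such that:

- $0$ is not a trap;
- $(cY_{c^{-\alpha}t})_{t\geq0}$ under $\mathbb P_y$ has law $\mathbb P_{cy}$ for all $y\ge0$ and $c>0$.

This covers processes that never return to $0$. It also covers all self-similar recurrent extensions [Fi, Ri], whether they leave $0$ continuously or by jumps.

If $Y$ does not return to $0$, put $\theta=0$. Otherwise we shall see that there is $\theta\in(0,\alpha)$ such that the first excursion from $0$ to exceed $1$ exceeds $c\ge1$ with probability $c^{-\theta}$. In both cases define
$$\tilde\phi_+(z)=\frac{z}{z+\theta}\,\phi_+(z),\qquad \tilde\phi_-(z)=\frac{z+\alpha-\theta}{z+\alpha}\,\phi_-(z+\alpha).\tag{1}$$
For $\theta=0$ this just shifts the descending factor by $\alpha$.

**Theorem A.** *Let $Y$ start from zero. Then $\tilde\Psi(s)=\tilde\phi_+(-s)\tilde\phi_-(s)$ is the exponent of an unkilled Lévy process with finite positive mean. The associated pssMp $\tilde Y$ starts from zero, and for every $c>0$,*
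$$\big(S_c,\ \mathbb P_0\big)\ \overset d=\ \Big(\int_0^\infty \mathbf 1_{\{\tilde Y_t\le c\}}\,dt,\ \tilde{\mathbb P}_0\Big).$$
*The identity also holds when $\tilde Y$ starts at $y>0$ and $Y$ starts at the random point $ye^{-Z}$, where $\mathbf Ee^{-zZ}=\tilde\phi_-(0)/\tilde\phi_-(z)$.*

In the setting of [KP] one has $\phi_+(z)=z+\theta$. Then $\tilde\Psi(s)=\frac s{s+\alpha}\Psi(s+\alpha)$, which is their transformation.

For $\alpha\in(0,2)$, let $Y^{(\delta)}$ be the Bessel process with generator $\partial_y^2+\frac{\delta-1}y\partial_y$, subordinated by a subordinator with Laplace exponent $\lambda^{\alpha/2}$. For integer $d$, $Y^{(d)}$ is the norm of the isotropic $\alpha$-stable process in $\mathbb R^d$.

**Corollary.** *Let $d\ge1$ be an integer and $\alpha\in(0,2)$, and start all processes at the origin. The exit time of the isotropic $\alpha$-stable process from the unit ball of $\mathbb R^d$ has the law of the total time spent in $[0,1]$ by $Y^{(d+\alpha)}$. In particular, if $C^{(d)}$ is the Cauchy process in $\mathbb R^d$, then*
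$$\inf\{t:|C^{(d)}_t|>1\}\ \overset d=\ \int_0^\infty\mathbf 1_{\{|C^{(d+1)}_t|\le1\}}\,dt .$$

### The factorization at the maximum

Suppose that $T_0<\infty$ a.s., that $Y_0=1$, and that $Y$ is absorbed at $0$. Let $M=\sup_tY_t$, and let $L=\inf\{t:\sup_{v\ge t}Y_v<M\}$ be the last time of the maximum. By the classical splitting of $\xi$ at its maximum [B1, Chapter VI], $(L,M)$ is independent of $\big((T_0-L)/M^\alpha,\,Y_{T_0-}/M\big)$. The problem is to identify these two laws.

By Lemma 1 below, there are Lévy processes $\eta^+$ and $\eta^-$, started at $0$, with exponents
$$\phi_+(-s)\,\phi_-(\alpha+s)\qquad\text{and}\qquad\phi_+(\alpha-s)\,\phi_-(s).$$
Let $\zeta^\pm$ be their lifetimes. Let $Z_\pm\ge0$ be independent of $Y$, with $\mathbf Ee^{-zZ_\pm}=\phi_\pm(\alpha)/\phi_\pm(\alpha+z)$.

**Theorem B.** *For every pssMp with $T_0<\infty$,*
$$\Big(\frac L{M^\alpha},\ \log M-Z_-\Big)\overset d=\Big(\int_0^{\zeta^+}e^{-\alpha\eta^+_t}\mathbf 1_{\{\eta^+_t\ge0\}}dt,\ \eta^+_{\zeta^+-}\Big),$$
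$$\Big(\frac{T_0-L}{M^\alpha},\ \log\frac{Y_{T_0-}}M+Z_+\Big)\overset d=\Big(\int_0^{\zeta^-}e^{\alpha\eta^-_t}\mathbf 1_{\{\eta^-_t<0\}}dt,\ \eta^-_{\zeta^--}\Big).$$
*If $k=0$, both second coordinates in the last line equal $-\infty$.*

Thus the rescaled time from the maximum to absorption has the law of the time another pssMp spends below its starting point. Setting $\alpha=0$ for a killed $\xi$ gives Sparre Andersen's identity. The characteristic functions of $Z_\pm$ do not vanish, so the theorem determines the joint law of $(L,M,T_0,Y_{T_0-})$.

### Explicit transforms

For $u\in\mathbb R$ write $z=\alpha/2+iu$, and likewise $z_j=\alpha/2+iu_j$. Put
$$w(u)=\frac1{\phi_+(z)\,\phi_-(\bar z)},\qquad f_{r,p}(u)=\frac{r-z}{r+\bar z}\cdot\frac{p-\bar z}{p+z}\qquad(r,p\ge0).$$
Define the entire functions of $\beta$
$$\Theta_R(\beta;f)=\sum_{n\ge0}\frac{\beta^n}{n!}\int_{[-R,R]^n}\ \prod_{i<j}\frac{(u_i-u_j)^2}{\alpha^2+(u_i-u_j)^2}\ \prod_{j=1}^n\frac{f(u_j)w(u_j)\,du_j}{2\pi\alpha}.$$

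**Theorem C.** *For every $\xi$ and all $\beta,r,p\ge0$ with $r+p>0$, the limit*
$$Q(\beta;r,p)=\lim_{R\to\infty}\frac{\Theta_R(\beta;f_{r,p})}{\Theta_R(\beta;1)}$$
*exists, as do its limits $Q(\beta;\infty,p)$ and $Q(\beta;r,\infty)$.*

*(i) For $r,p>0$,*
$$\int_0^1y^{r-1}\,\mathbb E_y\Big[\int_0^{S_1\wedge T_0}e^{-\beta t}\,Y_t^{p-\alpha}dt\Big]dy=\frac{Q(\beta;r,p)}{(r+p)\phi_+(r)\phi_-(p)}.$$

*(ii) If $Y$ starts from zero and does not return, then*
$$\mathbb E_0e^{-\beta S_1}=1-\frac{\beta\,Q(\beta;0,\alpha)}{\alpha\,\phi_+'(0+)\,\phi_-(\alpha)}.$$

*(iii) If $T_0<\infty$ and $\xi$ is not a (possibly killed) compound Poisson process, then*
$$\mathbb E_1\big[e^{-\beta L/M^\alpha}M^{-r}\big]=\frac{\phi_+(0)}{\phi_+(r)}\,Q(\beta;r,\infty),$$
$$\mathbb E_1\Big[e^{-\beta(T_0-L)/M^\alpha}\Big(\frac{Y_{T_0-}}M\Big)^p\Big]=\frac{\phi_-(0)}{\phi_-(p)}\,Q(\beta;\infty,p).$$
*For $p=0$ the power and the prefactor are read as $1$.*

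*If $w$ is integrable, no limit is needed: $Q=\Theta_\infty(\beta;f_{r,p})/\Theta_\infty(\beta;1)$ is a ratio of entire functions. This includes $r=\infty$ or $p=\infty$, with the corresponding fraction in $f_{r,p}$ replaced by $1$.*

Part (i) determines the resolvent of any pssMp killed above a level. The weight $w$ is integrable, for example, whenever $\xi$ has a Gaussian component. Section 7 recovers Vidmar's post-maximum formulas and answers his question.

**Method.** The Green operator of $Y$ killed above a level is a product of an upward and a downward operator. We exchange them and show that the result is again the potential operator of a Markov process. Exchanging factors is the classical Darboux transformation; for its relation to the Ciesielski–Taylor identity for diffusions, see [CoT]. The randomized starting point in Theorem A is analogous to Wendel's identity for random walks [We]. Integrals of the form $\Theta$ are familiar in mathematical physics [KKN].

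## 2. Preliminaries and the shift lemma

Let $U_\pm$ be the ladder renewal measures on $[0,\infty)$, with Laplace transforms $1/\phi_\pm$. They satisfy $\sup_xU_\pm([x,x+1])<\infty$. Write $\bar\xi_t$ for the running supremum, $\bar\xi=\sup_{t<\zeta}\xi_t$, and $P_t=\mathbf P(\xi_t\in\cdot\,,t<\zeta)$. We use the following standard facts [B1, Chapter VI].

**(W1)** If $k>0$, then for $\operatorname{Re}z\ge0$,
$$\phi_\pm(z)=\phi_\pm(0)\exp\int_{\pm x>0}(1-e^{-z|x|})N(dx),$$
where $N=\int_0^\infty t^{-1}P_t\,dt$ and $\int(1\wedge|x|)N(dx)<\infty$.

**(W2)** If killing at rate $q$ is added, the factors can be normalized so that, as $q\downarrow0$, $\phi^q_\pm\to\phi_\pm$ on $\operatorname{Re}z\ge0$ and $U^q_\pm\uparrow U_\pm$.

**(W3)** For $F\geq 0$, $\ \mathbf E\int_0^\zeta F(\bar\xi_t,\bar\xi_t-\xi_t)\,dt=\iint F(x,y)\,U_+(dx)U_-(dy)$.

**(W4)** If $\phi_+(0)>0$, then $T_0<\infty$ a.s. and $\bar\xi$ has law $\phi_+(0)U_+$. Otherwise $T_0=\bar\xi=\infty$ a.s.

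We regard $U_\pm$, and other measures carrying a subscript $\pm$, as operators:
$$U_\pm f(x)=\int f(x\pm y)\,U_\pm(dy).$$
All such operators commute. Put $U_\pm^a(dy)=e^{-ay}U_\pm(dy)$ and $e_s(x)=e^{sx}$. Let $D$, $\Pi$ and $\Pi^\circ$ be multiplication by $e_\alpha$, $\mathbf 1_{(-\infty,0]}$ and $\mathbf 1_{(-\infty,0)}$. Then
$$U_-D=DU_-^\alpha,\qquad DU_+=U_+^\alpha D.\tag{2}$$
By (W3),
$$Gf(x):=\mathbf E_x\int_0^\zeta f(\xi_t)\mathbf 1_{\{\bar\xi_t\le0\}}dt=U_+\Pi U_-f(x).\tag{3}$$
The same formula holds with $\{\bar\xi_t<0\}$ and $\Pi^\circ$.

We also use Kac's moment formula. If a Markov process $X$ has potential operator $V$, the $n$th moment of $\int_0^\zeta v(X_t)dt$ is $n!\,(Vv)^n1$, where $v\geq0$ acts by multiplication. It follows by applying the Markov property at the ordered times $t_1<\dots<t_n$. The same argument allows a terminal factor. All our moment sequences will be $O(C^nn!)$, so they determine the laws.

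Call a function an *exponent on the strip* $-b\le\operatorname{Re}s\le a$, where $a,b\geq0$, if for some possibly killed Lévy process the formula defining the exponent holds throughout the strip. We need a closure property:

> If exponents on a strip converge pointwise to a function that is continuous on the strip and analytic inside it, then the limit is an exponent on that strip.

Indeed, Lévy's continuity theorem gives the process, Fatou's lemma gives its exponential moments, and analytic continuation from $i\mathbb R$ gives the formula.

**Lemma 1.** *For all $a,b\ge0$, the function $\Psi_{a,b}(s)=\phi_+(a-s)\phi_-(b+s)$ is an exponent on $-b\le\operatorname{Re}s\le a$. If $a+b>0$, the corresponding potential operator is $U_+^aU_-^b$.*

A product of two arbitrary subordinator exponents need not be an exponent. When the ladder Lévy measures have nonincreasing densities, the lemma follows from Vigon's theorem on philanthropy [Vg]. The following argument needs no such condition.

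*Proof.* By (W2) and the closure property we may assume $k>0$. For $\lambda>0$ let $\mu=\int_0^\infty\lambda e^{-\lambda t}P_t\,dt$, a measure of mass $\lambda/(\lambda+k)$. Then
$$N_\lambda:=\sum_{n\ge1}\frac{\mu^{*n}}n=\int_0^\infty\frac{1-e^{-\lambda t}}t\,P_t\,dt .$$
The Wiener–Hopf factorization for random walks [Fe, XVIII.3] gives
$$\delta_0-\mu=(\delta_0-\chi_+)*(\delta_0-\chi_-),$$
with positive measures $\chi_+$ on $[0,\infty)$ and $\chi_-$ on $(-\infty,0)$. Moreover, $\delta_0-\chi_\pm$ is the convolution exponential of $-N_\lambda$ restricted to the corresponding half-line.

Let $g(x)=\min(e^{-ax},e^{bx})$, and define $\mu'$ by
$$\delta_0-\mu'=(\delta_0-g\chi_+)*(\delta_0-g\chi_-).$$
For $x\ge0>y$ we have $g(x)g(y)=e^{-ax+by}\le g(x+y)$. Therefore
$$\mu'=g\chi_++g\chi_--(g\chi_+)*(g\chi_-)\ \ge\ g\cdot(\chi_++\chi_--\chi_+*\chi_-)=g\mu\ \ge\ 0 .$$
On the strip,
$$\lambda\Big(1-\int e^{sx}\mu'(dx)\Big)=\frac{\lambda k}{\lambda+k}\exp\int\big(1-e^{sx}g(x)\big)N_\lambda(dx).$$
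Taking $s=0$ shows that $\mu'$ has mass less than one. So the left side is the exponent of a killed compound Poisson process. By (W1) and dominated convergence, the right side tends to $\Psi_{a,b}(s)$ as $\lambda\to\infty$. This proves the first claim.

For $-b<s<a$ we have $\Psi_{a,b}(s)>0$, so the potential measure has bilateral Laplace transform $1/\Psi_{a,b}(s)$. This proves the second claim. ∎

## 3. Proof of Theorem A

By scaling, take $c=1$. We set $\log0=-\infty$.

**Step 1: starting from zero.** By (3), $\mathbb E_{e^x}[S_1\wedge T_0]=U_+\Pi e_\alpha(x)/\phi_-(\alpha)$, which is bounded in $x$. Since $0$ is not a trap, scaling gives $\mathbb P_0(S_1<\infty)>0$. By the strong Markov property at $T_0$, we get $\inf_{y\in[0,1]}\mathbb P_y(S_1\le t)>0$ for some $t$. Hence $S_1$ has exponential tails, uniformly in the starting point. Under $\mathbb P_0$ we have $S_1>0$ by right-continuity, and $S_c\overset d=c^\alpha S_1\to0$ as $c\to0$.

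Let $O$ have the law of $\log Y_{S_1}$ under $\mathbb P_0$, so that $\log Y_{S_{e^a}}\overset d=a+O$. Let $F(x)=\mathbb E_{e^x}\varphi(S_1)$, where $\varphi(t)=e^{-\beta t}$ or $\varphi(t)=t$. The function $F$ is bounded. The strong Markov property at $S_{e^a}$ gives
$$\mathbb E_0\varphi(S_1)=\lim_{a\to-\infty}\mathbb EF(a+O).$$
Let $X_r$ have density $re^{rx}$ on $(-\infty,0)$. For any independent real random variable $W$,
$$\text{the total variation distance between the laws of }X_r+W\text{ and }X_r\text{ tends to }0\text{ as }r\downarrow0.\tag{4}$$
Taking $W=O$ gives
$$\mathbb E_0\varphi(S_1)=\lim_{r\downarrow0}\mathbb EF(X_r).\tag{5}$$

**Step 2: the recurrent case.** In this step assume $\phi_+(0)>0$. Under $\mathbb P_0$, let $e^V$ be the supremum of $Y$ between $S_1$ and the next zero. Then $0<V<\infty$, and $V\overset d=O+\bar\xi$ with independent summands.

Let $b>0$. On $\{V\le b\}$ the process restarts from $0$ before exceeding $e^b$. So on this event, $\log Y_{S_{e^b}}-b$ has its unconditional law, that of $O$. By subtraction the same holds on $\{V>b\}$. The strong Markov property at $S_{e^b}$ now gives
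$$\mathbb P_0(V>b+b')=\mathbb P_0(V>b)\,\mathbb P_0(V>b').$$
Thus $V$ is exponential with some rate $\theta\in(0,\infty)$.

For bounded $f\ge0$ on $[-\infty,\infty)$ put $\gamma(f)=\mathbb E_0\int_0^{S_1}f(\log Y_t)dt$ and $h=U_-Df$. For $a<0$, split the path at $S_{e^a}$ and at the next zero. That zero precedes $S_1$ with probability $1-e^{\theta a}$. Hence
$$\gamma(f)=\mathbb E_0\int_0^{S_{e^a}}f(\log Y_t)dt+\mathbb E\,[U_+\Pi h(a+O)]+(1-e^{\theta a})\gamma(f).$$
By (W4), the middle term is $\mathbb E[\Pi h(a+V)]/\phi_+(0)$. Therefore
$$\gamma(f)=e^{-\theta a}\,\mathbb E_0\int_0^{S_{e^a}}f(\log Y_t)dt+\frac\theta{\phi_+(0)}\int_a^0e^{-\theta m}h(m)\,dm .$$
For $f=1$ the first term is $e^{(\alpha-\theta)a}\gamma(1)$ and the second is positive. It follows that $\theta<\alpha$. Letting $a\to-\infty$ then gives
$$\gamma(f)=\frac\theta{\phi_+(0)}\int_{-\infty}^0e^{-\theta m}h(m)\,dm.\tag{6}$$
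Taking $f=\mathbf 1_{\{-\infty\}}$ shows that $Y$ spends no time at $0$.

**Step 3: the Green operator.** In both cases, let $\tilde U_\pm$ be the measures on $[0,\infty)$ with Laplace transforms $1/\tilde\phi_\pm$. Explicitly,
$$\tilde U_+=U_+*(\delta_0+\theta\,dy),\qquad\tilde U_-=U_-^\alpha*(\delta_0+\theta e^{-(\alpha-\theta)y}dy).$$
The measure $\tilde U_-$ is finite, and $Z$ has law $\tilde\phi_-(0)\tilde U_-$. We claim that, for bounded $f\ge 0$,
$$\mathcal Gf(x):=\mathbb E_{e^x}\int_0^{S_1}f(\log Y_t)\,dt=\tilde U_+\Pi D\tilde U_-f(x).\tag{7}$$

For $\theta=0$ this follows from (2) and (3). For $\theta>0$ put $j(x)=\int_{-\infty}^xe^{\theta(x-m)}h(m)dm$. This is finite because $h\le Ce_\alpha$. Since $\mathbb P_{e^x}(T_0<S_1)=\phi_+(0)U_+\Pi1(x)$, formulas (3) and (6) give
$$\mathcal Gf=U_+\Pi\,[h+\theta j(0)].$$
On the other hand, $D\tilde U_-f=h+\theta j$, and this function is the a.e. derivative of $j$. So for $x\le0$,
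$$D\tilde U_-f(x)+\theta\int_x^0D\tilde U_-f(m)\,dm=h(x)+\theta j(0).$$
Applying $U_+\Pi$ to both sides proves (7).

**Step 4: the companion exists.** For $\theta=0$ we have $\tilde\Psi=\Psi_{0,\alpha}$, and Lemma 1 applies.

Let $\theta>0$, and let $P'_t$ be the convolution semigroup with exponent $\Psi'=\Psi_{0,\alpha}$. By Lemma 1, $\int e^{-\alpha x}P'_t(dx)\le1$. For $0<s<\theta$ we have $\mathbf Ee^{s\bar\xi}\le\mathbb Ee^{sV}<\infty$, and so
$$\int_0^\infty\!\!\int e^{sx}P_t'(dx)\,dt=U_+U_-^\alpha e_s(0)<\infty .$$
The inner integral is an exponential function of $t$, so it is at most $1$. By Fatou's lemma, $\int e^{\theta x}P'_t(dx)\le1$ as well.

These two bounds show that the probability measure
$$\nu(dx)=\frac{\alpha\theta}{\alpha+\theta}\min(e^{-\theta x},e^{\alpha x})\,dx$$
satisfies $\nu*P'_t\le\nu$. Thus $\rho_t=(\nu-\nu*P'_t)/t$ is a positive measure, and its mass is at most the killing rate $\Psi'(0)$. Replacing that much killing by jumps with intensity $\rho_t$ shows that $\Psi'(s)-\int e^{sx}\rho_t(dx)$ is an exponent on $\theta-\alpha\le\operatorname{Re}s\le0$. As $t\downarrow0$ it converges to
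$$\Big(1-\frac{\alpha\theta}{(\theta-s)(\alpha+s)}\Big)\Psi'(s)=\frac{-s}{\theta-s}\cdot\frac{s+\alpha-\theta}{s+\alpha}\,\Psi'(s)=\tilde\Psi(s).$$

In both cases, then, $\tilde\Psi$ is an exponent on that strip. Its process $\tilde\xi$ is unkilled. By Laplace transforms, its potential operator is $\tilde U_-\tilde U_+$. Differentiating at $s=0-$ gives $\mathbf E\tilde\xi_1=\tilde\phi_+'(0+)\tilde\phi_-(0)$.

We check that this mean is finite and positive, and that $\tilde\xi$ is not arithmetic. The latter means that $\tilde\Psi(iu)\ne0$ for $u\ne0$. For $\theta>0$ both facts are clear from (1), because $\phi_+(0)>0$.

For $\theta=0$, formula (5) with $\varphi(t)=t$ gives
$$0<\mathbb E_0S_1=\lim_{r\downarrow0}\frac r{\phi_+(r)\,(r+\alpha)\,\phi_-(\alpha)}<\infty,$$
so $0<\phi_+'(0+)<\infty$. Now suppose that $\tilde\Psi(iu)=0$ with $u\ne0$. Then $\phi_+(-iu)=0$, and hence $\Psi(iu)=0$. Under $\mathbb P_0$, the variable $Y_t^{iu}$ would be constant in $t>0$, and so deterministic by Blumenthal's zero–one law. This contradicts scaling.

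A pssMp whose Lévy process is unkilled and non-arithmetic, with finite positive mean, starts from zero in our sense and does not return. See [BY] and [CKPR, Theorem 4 and the remark following it]. This gives $\tilde{\mathbb P}_0$.

**Step 5: exchanging the factors.** Let $A=\int_0^\infty\mathbf 1_{\{\tilde Y_t\le1\}}dt$. By Kac's formula and (7),
$$\mathbb E_{e^x}S_1^n=n!\,(\tilde U_+\Pi D\tilde U_-)^n1(x),\qquad\tilde{\mathbb E}_{e^x}A^n=n!\,(\tilde U_-\tilde U_+\Pi D)^n1(x).$$
Since $\tilde\phi_-(0)\tilde U_-1=1$,
$$\tilde\phi_-(0)\,\tilde U_-(\tilde U_+\Pi D\tilde U_-)^n1=(\tilde U_-\tilde U_+\Pi D)^n1 .$$
So $S_1$ started from $e^{x-Z}$ and $A$ started from $e^x$ have the same moments. By the exponential tails in Step 1, they have the same law.

Finally, the proof of (5) applies equally to $A$, because $\tilde Y$ stays below $1$ until it exceeds $e^a<1$. With $F(x)=\mathbb E_{e^x}e^{-\beta S_1}$, we obtain from (4) and (5)
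$$\tilde{\mathbb E}_0e^{-\beta A}=\lim_{r\downarrow0}\mathbb EF(X_r-Z)=\lim_{r\downarrow0}\mathbb EF(X_r)=\mathbb E_0e^{-\beta S_1}.\qquad∎$$

## 4. Proof of the Corollary

Put
$$a(z)=2^\alpha\frac{\Gamma(\frac{z+\alpha}2)}{\Gamma(\frac z2)},\qquad b_d(z)=\frac{\Gamma(\frac{z+d}2)}{\Gamma(\frac{z+d-\alpha}2)}.$$
The Lévy process underlying $Y^{(d)}$ has exponent $a(-s)b_d(s)$. Its Wiener–Hopf factors are known [CPP; KPW; KyP, Chapter 5]:

- If $\alpha\le d$, the origin is polar, $\phi_+=a$ and $\phi_-=b_d$.
- If $d=1<\alpha$, then $\phi_+(z)=\frac{z+\alpha-1}z\,a(z)$ and $\phi_-(z)=\frac z{z-\alpha+1}\,b_1(z)$.

In the second case, local time at $0$ scales as the power $\alpha-1$ of space. The excursion measure of heights above $c$ is therefore proportional to $c^{1-\alpha}$, so $\theta=\alpha-1$. In both cases, (1) gives $\tilde\phi_+=a$ and $\tilde\phi_-=b_{d+\alpha}$.

It remains to identify $\tilde Y$ with $Y^{(\delta)}$, where $\delta=d+\alpha$. The subordinator has potential density $t^{\alpha/2-1}/\Gamma(\alpha/2)$. The Bessel process $\mathcal B$ started at $1$ satisfies
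$$\mathbb Ee^{-\lambda \mathcal B_t^2}=(1+4\lambda t)^{-\delta/2}e^{-\lambda/(1+4\lambda t)}.$$
Write $y^{-\alpha-z}$ as a gamma integral of $e^{-\lambda y^2}$, and substitute $v=4\lambda t$. For $0<z<d$ this gives
$$\mathbb E_1\int_0^\infty(Y^{(\delta)}_t)^{-\alpha-z}dt=\frac{2^{-\alpha}\,\Gamma(\frac z2)}{\Gamma(\frac\alpha2)\Gamma(\frac{\alpha+z}2)}\int_0^\infty\frac{v^{\alpha/2-1}\,dv}{(1+v)^{(\delta-z)/2}}=\frac1{a(z)\,b_\delta(-z)}.$$
The finiteness of this integral rules out recurrent returns to $0$. So the left side is $1/\Psi^{(\delta)}(-z)$, where $\Psi^{(\delta)}$ is the exponent underlying $Y^{(\delta)}$. Thus $\Psi^{(\delta)}=\tilde\Psi$ on an interval, and the two Lévy processes have the same law. By (5) applied to $A$, their occupation times from $0$ also have the same law. Theorem A now gives the result. ∎

As a check, take $d=\alpha=1$. The classical Green functions of the interval and of the plane give mean $1$ and second moment $(2+4\mathsf G)/\pi$ on both sides, where $\mathsf G$ is Catalan's constant.

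## 5. Proof of Theorem B

On functions on $(-\infty,0]$, define
$$K=U_-DU_+\Pi,\qquad K^\circ=U_-DU_+\Pi^\circ .$$
Let $\hat K$ be the operator $K$ built from $-\xi$. As in (2),
$$K=\Lambda H\Lambda,\qquad H=U_-^{\alpha/2}U_+^{\alpha/2},\qquad\Lambda=\text{multiplication by }e^{\alpha x/2}\mathbf 1_{\{x\le0\}}.\tag{8}$$
The operator $H$ is convolution with a measure of finite mass $w(0)$. So $K$, $K^\circ$ and $\hat K$ have norm at most $w(0)$ on bounded functions.

**After the maximum.** Let $g=\inf\{t:\sup_{[t,\zeta)}\xi<\bar\xi\}$, so that $L=I_g$. Put
$$B=\frac{T_0-L}{M^\alpha}=\int_g^\zeta e^{\alpha(\xi_t-\bar\xi)}dt.$$
If $k>0$, let $f\ge0$ be bounded and put $\bar f=\phi_-(0)U_-f$. If $k=0$, take $f=\bar f=1$. We claim that
$$\mathbf E\big[B^nf(\xi_{\zeta-}-\bar\xi)\big]=n!\,(K^\circ)^n\bar f(0).\tag{9}$$

For $n=0$ this follows from (W3). For $x\le0$ define
$$F_n(x)=\mathbf E_x\Big[\frac{I_\zeta^n}{n!}f(\xi_{\zeta-});\ \bar\xi<0\Big].$$
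Then $F_0=\phi_+(0)U_+\Pi^\circ\bar f$. This follows from (3) and $k=\phi_+(0)\phi_-(0)$ if $k>0$, and from (W4) if $k=0$. Kac's formula gives $F_n=(U_+\Pi^\circ U_-D)^nF_0$.

Apart from the single time $t=g$, we have $t>g$ exactly when $\sup_{[t,\zeta)}\xi<\bar\xi_t$, and in that case $\bar\xi=\bar\xi_t$. Expand $B^n$ over ordered times and apply the Markov property at the earliest one. For $n\ge1$, the left side of (9) becomes
$$n!\,\mathbf E\int_0^\zeta(DF_{n-1})(\xi_t-\bar\xi_t)\,dt=\frac{n!}{\phi_+(0)}\,U_-DF_{n-1}(0),$$
by (W3). This proves (9).

By Lemma 1, $\eta^-$ has potential operator $\mathcal V=U_-U_+^\alpha$ and killing rate $k^-=\phi_+(\alpha)\phi_-(0)$. By (2),
$$K^\circ=\mathcal VD\Pi^\circ .$$
For $k=0$, (9) is therefore exactly Kac's formula for $A^-=\int_0^{\zeta^-} e^{\alpha\eta_t^-}\mathbf 1_{\{\eta_t^-<0\}}dt$. Both $\xi$ and $\eta^-$ then drift to $-\infty$, the latter because $\Psi_{\alpha,0}(\alpha/2)>0$.

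For $k>0$, replace $f$ in (9) by $\mathbf Ef(\cdot+Z_+)=\phi_+(\alpha)U_+^\alpha f$. The right side becomes
$$n!\,(\mathcal VD\Pi^\circ)^n(k^-\mathcal Vf)(0)=\mathbf E\big[(A^-)^nf(\eta^-_{\zeta^--})\big].$$
These mixed moments determine the joint law. This proves the second identity.

**Before the maximum.** If $g$ is replaced by the first time the supremum is reached, the strict inequalities above become weak. So (9) then holds with $K$ in place of $K^\circ$.

Let $k>0$. The reversed process $\xi_{(\zeta-t)-}-\xi_{\zeta-}$ has the law of $-\xi$. It first reaches its supremum at time $\zeta-g$, and its terminal value minus its supremum is $-\bar\xi$. Hence
$$\mathbf E\big[(L/M^\alpha)^nf(-\bar\xi)\big]=n!\,\hat K^n\check f(0),\qquad\check f(x)=\phi_+(0)\int f(x-y)\,U_+(dy).\tag{10}$$

Formula (10) also holds for $k=0$. To see this, kill $\xi$ at time $\mathbf e/q$, with $\mathbf e$ an independent standard exponential variable, and let $q\downarrow0$. By (W2) the right sides converge, and they are bounded by $n!\,w(0)^n\|f\|_\infty$. Almost surely, $(L,M)$ is unaffected by the killing for all small $q$. The moment bounds give uniform integrability, so the left sides converge too.

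Finally, the process $\eta^-$ built from $-\xi$ is $-\eta^+$, and its killing rate $\phi_-(\alpha)\phi_+(0)$ is positive. The comparison with Kac's formula made above, now applied to (10) with $\Pi$ in place of $\Pi^\circ$, gives the first identity. ∎

## 6. Proof of Theorem C

Write $\langle f,g\rangle=\int_{-\infty}^0fg\,dx$ and $m_n(r,p)=\langle e_r,K^ne_p\rangle$.

**Step 1: truncation.** The operator $H$ in (8) is the Fourier multiplier given by $He_{-iu}=w(u)e_{-iu}$. By Lemma 1, $1/w(u)=\Psi_{\alpha/2,\alpha/2}(-iu)$ is an exponent with positive killing rate. Hence
$$\operatorname{Re}w>0,\qquad|w|\le w(0).$$
For $R\le\infty$, let $H_R$ have multiplier $w\mathbf 1_{[-R,R]}$, and put $K_R=\Lambda H_R\Lambda$. On $L^2(-\infty,0)$ the operator $K_R$ is bounded and has nonnegative real part. So for $\beta\ge0$ the inverse $(1+\beta K_R)^{-1}$ exists and has norm at most $1$.

The functions $\Lambda e_r$ and $\Lambda e_p$ lie in $L^2$ even if $r$ or $p$ is zero. We may therefore define
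$$q_R(\beta)=\frac1{r+p}-\beta\langle\Lambda e_r,H_R\Lambda e_p\rangle+\beta^2\big\langle\Lambda e_r,\,H_R\Lambda(1+\beta K_R)^{-1}\Lambda H_R\Lambda e_p\big\rangle .$$
This function is analytic in $\beta$ near $[0,\infty)$ and continuous in $(r,p)$. Its Taylor series at $0$ is $\sum_n(-\beta)^n\langle e_r,K_R^ne_p\rangle$. As $R\to\infty$, $H_R\to H$ strongly. By the resolvent identity and the uniform bounds, the inverses also converge strongly. Hence $q_R(\beta)\to q_\infty(\beta)$ for all $\beta\ge0$.

**Step 2: determinants.** For $\operatorname{Re}p\ge0$, the Fourier transform of $\Lambda e_p$ is $1/(p+z)$. Thus, on $(-\infty,0]$,
$$K_Re_p=\int_{-R}^R\frac{e_{\bar z}}{p+z}\,\frac{w(u)\,du}{2\pi}\qquad(R<\infty).$$
Put $(a_0,b_0)=(p,r)$ and $(a_j,b_j)=(\bar z_j,z_j)$ for $j\ge1$. Let $c_{ij}=1/(a_i+b_j)$. Let $\omega_n$ be the measure $\prod_j w(u_j)du_j/2\pi$ on $[-R,R]^n$. Iterating the last formula gives
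$$\langle e_r,K_R^ne_p\rangle=\int c_{01}c_{12}\cdots c_{n0}\,d\omega_n .$$
Now group the terms of a determinant according to the cycle containing the index $0$. For small $\beta$ this yields
$$\sum_n\frac{\beta^n}{n!}\int\det(c_{ij})_{i,j=0}^n\,d\omega_n=q_R(\beta)\sum_n\frac{\beta^n}{n!}\int\det(c_{ij})_{i,j=1}^n\,d\omega_n .$$
By Cauchy's determinant formula,
$$\det(c_{ij})_1^n=\alpha^{-n}\prod_{i<j}\frac{(u_i-u_j)^2}{\alpha^2+(u_i-u_j)^2},\qquad\det(c_{ij})_0^n=\frac{\prod_jf_{r,p}(u_j)}{r+p}\,\det(c_{ij})_1^n .$$
Therefore $\Theta_R(\beta;f_{r,p})=(r+p)\,q_R(\beta)\,\Theta_R(\beta;1)$. By analyticity this holds for all $\beta\ge0$.

Next we show that the denominator does not vanish. The series $\Theta_R(\beta;1)$ is the Fredholm determinant $\det(1+\beta Cw)$ on $L^2[-R,R]$, where $C$ has kernel
$$\frac1{2\pi(\bar z+z')}=\frac1{2\pi}\int_{-\infty}^0e^{\bar zx}e^{z'x}dx .$$
This kernel is positive semidefinite. If the determinant vanished, there would be $v\ne0$ with $v+\beta C(wv)=0$. Taking the Hermitian inner product with $wv$ would give
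$$\int\bar w|v|^2\,du+\beta\,(C(wv),wv)=0 .$$
For $\operatorname{Re}\beta\ge0$ the left side has positive real part, a contradiction. So the limit defining $Q$ exists, and
$$Q(\beta;r,p)=(r+p)\,q_\infty(\beta).\tag{11}$$
In particular, $Q$ is analytic near $[0,\infty)$, with Taylor coefficients $(-1)^n(r+p)m_n(r,p)$ at $0$.

Suppose that $w$ is integrable. Since $|f_{r,p}|\le1$, dominated convergence lets us pass to $R=\infty$, locally uniformly in $\beta\in\mathbb C$, and then to $r=\infty$ or $p=\infty$. By Hurwitz's theorem, $\Theta_\infty(\beta;1)\ne0$ for $\operatorname{Re}\beta>0$. This proves the last assertion of the theorem.

**Step 3: parts (i) and (ii).** Let $r,p>0$. By Kac's formula and (3),
$$\mathbf E_x\int_0^\zeta I_t^n\,e^{p\xi_t}\mathbf 1_{\{\bar\xi_t\le0\}}dt=n!\,(GD)^nGe_p(x)=\frac{n!}{\phi_-(p)}\,U_+\Pi K^ne_p(x).$$
Integrating against $e^{rx}dx$ gives $n!\,m_n(r,p)/(\phi_+(r)\phi_-(p))$. By Lamperti's time change, the left side of (i) is the Laplace transform of a finite measure with these moments. By (11), the two sides of (i) agree for small $\beta$, and hence for all $\beta\ge0$.

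For (ii), take $p=\alpha$ in (i), multiply by $r$, let $r\downarrow0$, and use (5).

**Step 4: part (iii).** By (i), $Q(\cdot\,;r,p)$ is the Laplace transform of a probability measure with moments $n!\,(r+p)m_n(r,p)$. By continuity this remains true if $r=0$ or $p=0$.

By (8), the function $K^ne_p$ is bounded and left-continuous on $(-\infty,0]$. Hence
$$(r+p)\,m_n(r,p)\to K^ne_p(0)\qquad(r\to\infty).$$
By the method of moments, $Q(\cdot\,;\infty,p)$ exists and is the Laplace transform of the law with moments $n!\,K^ne_p(0)$. Also $m_n(r,p)=\langle\hat K^ne_r,e_p\rangle$ by (8). So in the same way $Q(\cdot\,;r,\infty)$ exists and corresponds to the moments $n!\,\hat K^ne_r(0)$.

The first formula in (iii) now follows from (10) with $f=e_r$ on $(-\infty,0]$.

If $\xi$ is not compound Poisson, its potential measure has no atoms [B1, Proposition I.15]. By (W3), the convolution measure of $H$ has the same null sets, so $K=K^\circ$. The second formula then follows from (9) with $f=e_p$ on $(-\infty,0]$. When $k=0<p$, both of its sides vanish. ∎

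## 7. No positive jumps: Vidmar's question

Let $\xi$ be spectrally negative and not monotone. Assume $k>0$, since otherwise $Y_{T_0-}=0$. Write $\psi=-\Psi$, and let $\Phi>0$ be its positive root. Then $\phi_+(z)=z+\Phi$ and $\psi(s)=(s-\Phi)\phi_-(s)$. Put
$$\mathcal J_s(v)=\sum_{n\ge0}\frac{v^n}{\prod_{l=1}^n\psi(s+l\alpha)},\qquad E_s(x)=e^{sx}\mathcal J_s(\beta e^{\alpha x}).$$
Take $p\ge0$ with $\Phi-p\notin\{0,\alpha,2\alpha,\dots\}$. The other values of $p$ follow by continuity.

By (3), $Ge_s=(e_\Phi-e_s)/\psi(s)$ on $(-\infty,0]$ for $s\neq\Phi$. Summing the series gives
$$(1+\beta GD)E_s=e_s+(\mathcal J_s(\beta)-1)\,e_\Phi,\qquad s\in\{p,\Phi\}.$$
The function $\mathcal R(x)=\mathbb E_{e^x}[e^{-\beta T_0}Y_{T_0-}^p;\,M\le1]$ solves $(1+\beta GD)\mathcal R=kGe_p$. For small $\beta$ it is the only bounded solution. By analytic continuation, for all $\beta\ge0$,
$$\mathcal R(x)=\frac k{\psi(p)}\Big[\frac{\mathcal J_p(\beta)}{\mathcal J_\Phi(\beta)}E_\Phi(x)-E_p(x)\Big].$$
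Since $\mathcal R(0)=0$, letting $r\to\infty$ in Theorem C(i) gives $Q(\beta;\infty,p)=-\phi_-(p)\mathcal R'(0)/k$. That is,
$$Q(\beta;\infty,p)=\mathcal J_p(\beta)+\frac{\alpha\beta}{\Phi-p}\Big[\frac{\mathcal J_p(\beta)\,\mathcal J_\Phi'(\beta)}{\mathcal J_\Phi(\beta)}-\mathcal J_p'(\beta)\Big].$$
For $p=0$, the last two displays are the functions $\mathcal M$ and $\mathcal N$ of [V1].

Let $J$ be the multiplicative jump at the maximum, as in [V1].

- If $\xi$ has infinite variation, then $J=1$, and Theorem C(iii) gives the joint transform of $\big((T_0-L)/M^\alpha,\,Y_{T_0-}/M\big)$.
- If $\xi$ has finite variation, then $J=1$ means $L=T_0$. Given $J=e^x<1$, the last excursion from the maximum moves as $\xi$ started at $x$ and conditioned not to exceed $0$, by the Markov property of the excursion measure (see [V1, Section 4]). The conditional transform is therefore $\mathcal R(x)/(1-e^{\Phi x})$.

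Together with the laws of $(L,M)$ and $J$ found in [V1], this gives the joint law of $\big(L,M,J,T_0-L,Y_{T_0-}/(JM)\big)$ requested there.
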